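\documentclass[onecolumn,12pt]{IEEEtran}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[english]{babel}

\newtheorem{thm}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{example}{Example}

\begin{document}
\title{Guessing Exponents: A Tail Counting Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Hanawal and Sundaresan on guessing a random string is given a short proof. The theorem says that a large deviation property for the information spectrum forces the guessing exponent and the R\'{e}nyi entropy rate to exist, and it expresses both through the Legendre-Fenchel dual of the rate function. Here the guessing moment and the R\'{e}nyi sum are placed between one weighted tail probability of the spectrum and a sum of a fixed number of such probabilities. The theorem is then read off from the definition of the large deviation property. Neither Varadhan's theorem nor the converse inequalities of Arikan and Campbell are used, and no convexity inequality appears. The same bounds yield the equivalence of guessing, compression, and R\'{e}nyi entropy for arbitrary sources.
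\end{abstract}

\begin{IEEEkeywords}
guessing, information spectrum, large deviations, R\'{e}nyi entropy, source coding.
\end{IEEEkeywords}

\section{Introduction}
\label{sec:introduction}

Let $\mathbb{X}$ be a finite alphabet, and for each $n$ let $X^n$ be a random string with probability mass function (pmf) $P_n$ on $\mathbb{X}^n$. We call $(P_n : n \in \mathbb{N})$ a source; no consistency among the $P_n$ is assumed. A guesser proposes strings one at a time and stops on hitting $X^n$. The best strategy tries likelier strings first (Massey \cite{Massey}). Write $G_n^*(x^n)$ for the position of $x^n$ in such a list, with ties broken arbitrarily. For $\rho > 0$, the {\em guessing exponent} is
\[
  E(\rho) := \lim_{n \rightarrow \infty} \frac{1}{n} \ln \mathbb{E}\left[ G_n^*(X^n)^{\rho} \right],
\]
provided the limit exists. Throughout, we put
\[
  \alpha := \frac{1}{1+\rho}, \qquad \beta := \frac{\rho}{1+\rho} = \alpha\rho = 1 - \alpha,
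\]
so that the R\'{e}nyi entropy of order $\alpha$ of a pmf $P$ is $H_{\alpha}(P) = \beta^{-1} \ln \sum_x P(x)^{\alpha}$.

Arikan \cite{Arikan} proved that
\begin{equation}
  \label{eqn:Arikan}
  (1 + n \ln |\mathbb{X}|)^{-\rho} \, e^{\rho H_{\alpha}(P_n)} \leq \mathbb{E}\left[ G_n^*(X^n)^{\rho} \right] \leq e^{\rho H_{\alpha}(P_n)},
\end{equation}
and so found $E(\rho)$ for independent and identically distributed (iid) letters. Campbell \cite{Campbell} had earlier met the same entropy in the exponential moments of codeword lengths. Malone \& Sullivan \cite{MalSul} treated Markov chains, and Pfister \& Sullivan \cite{PfiSul} a wider class of stationary sources. Hanawal \& Sundaresan \cite[Prop. 7]{HanSun} unified these cases. They showed that when the {\em information spectrum} $-n^{-1} \ln P_n(X^n)$ has the large deviation property (LDP) with rate function $I$,
\begin{equation}
  \label{eqn:goal}
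  E(\rho) = \rho \lim_{n \rightarrow \infty} n^{-1} H_{\alpha}(P_n) = (1+\rho) \sup_{t \in \mathbb{R}} \, \{ \beta t - I(t) \},
\end{equation}
the existence of both limits being part of the conclusion. Later work has also addressed the tails of $G_n^*$ itself; see Christiansen \& Duffy \cite{ChrDuf}, who assume that the exponents exist, and Girish, Motter \& Telatar \cite{GirMotTel}, who count types for iid sources.

The proof of (\ref{eqn:goal}) in \cite{HanSun} goes from guessing to Campbell's problem, from there to R\'{e}nyi entropy by a variational formula and a minimax theorem, and finally to $I$ by Varadhan's theorem \cite{Varadhan}. The shortest earlier route known to us replaces the first two stages by (\ref{eqn:Arikan}), of which Kumar et al. \cite{Kumar} give a compact derivation. That route still rests on two separate two-sided results. The lower bound in (\ref{eqn:Arikan}) is obtained from H\"{o}lder's inequality, or a substitute for it, and an estimate of a harmonic sum. Varadhan's theorem has its own lower and upper bounds, and a tail condition that must be checked.

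Our contribution is a proof from first principles that uses a single chain of three inequalities. The point is to bound the guessing moment from below directly by a tail of the spectrum. Just count the guesses needed to cover half the probability of that tail. The count already gives the right exponent, and so it replaces both the lower bound in (\ref{eqn:Arikan}) and the lower half of Varadhan's theorem. The chain ends in finitely many tails of the same kind, so the upper bound needs no cover of the level sets of $I$ and no limiting tail condition.

Each of the three steps has a precedent. The count is the standard information spectrum converse of source coding (Han \cite[Sec. 1.3]{HanBook}; see also Kontoyiannis \& Verd\'{u} \cite{KonVer}), with the size of the list tuned to the tail probability. The second step is Arikan's proof of the upper bound in (\ref{eqn:Arikan}). The third is the slicing familiar from Laplace's method, which also underlies Varadhan's theorem. Moreover, tails of the spectrum are known to govern fixed-length coding exponents \cite[Sec. 1.9]{HanBook}, and such exponents were linked to guessing by Arikan \& Merhav \cite{AriMer} and, for general sources, by Hanawal \& Sundaresan \cite{HanSunCipher}. What we add is the observation that these three steps alone prove (\ref{eqn:goal}).

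Section \ref{sec:guessing} establishes the chain and its analogue for compression. Section \ref{sec:LD} states the main theorem, Section \ref{sec:examples} illustrates it, and Section \ref{sec:proofs} carries out the passages to the limit. Section \ref{sec:conclusion} concludes. The entire proof of (\ref{eqn:goal}) consists of Proposition \ref{prop:chain}, its restatement (\ref{eqn:chain-n}) for strings, and Section \ref{subsec:main}.

\section{Guessing and Compression}
\label{sec:guessing}

We first consider one message $X$ with pmf $P$ on a set of $N$ elements. Let $G^*$ number the messages $1, \ldots, N$ from the most likely to the least likely.

\begin{definition}
The {\em scaled guessing moment}, the {\em R\'{e}nyi sum}, and the {\em weighted tail} at $u \in \mathbb{R}$ are
\[
  g := \left( \mathbb{E}[G^*(X)^{\rho}] \right)^{\alpha}, \qquad
  S := \sum_x P(x)^{\alpha}, \qquad
  w(u) := e^{\beta u} \Pr\{ P(X) \leq e^{-u} \}.
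\]
\end{definition}

\begin{proposition}
\label{prop:chain}
Let $u \in \mathbb{R}$, $d > 0$, and $m = \lfloor (1+\rho) (\ln N) / d \rfloor$. Then
\begin{equation}
  \label{eqn:chain}
  \frac{w(u)}{2} \;\overset{(a)}{\leq}\; g \;\overset{(b)}{\leq}\; S \;\overset{(c)}{\leq}\; 2 e^{\beta d} \sum_{j=0}^{m} w(jd).
\end{equation}
\end{proposition}

\begin{IEEEproof}
(a) Let $r$ be the total probability of the messages with $P(x) \leq e^{-u}$, and put $k = r e^{u}/2$. At most $k$ of these messages have $G^*(x) \leq k$, and they carry probability at most $k e^{-u} = r/2$. Hence $\Pr\{ G^*(X) > k \} \geq r/2$, and
\[
  \mathbb{E}[G^*(X)^{\rho}] \geq k^{\rho} \, \frac{r}{2} = e^{\rho u} \left( \frac{r}{2} \right)^{1+\rho} = \left( \frac{w(u)}{2} \right)^{1+\rho}.
\]

(b) Each of the first $G^*(x)$ messages is at least as likely as $x$, so $G^*(x) P(x)^{\alpha} \leq S$. Summing over the support of $P$,
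\[
  \mathbb{E}[G^*(X)^{\rho}] \leq S^{\rho} \sum_x P(x)^{1 - \alpha\rho} = S^{1+\rho}.
\]

(c) The messages with $P(x)^{\alpha} < 1/N$ contribute at most $1 = w(0)$ to $S$. Every other message has $-\ln P(x) \leq (1+\rho) \ln N$, and so lies in one of the slices
\[
  jd \leq -\ln P(x) < (j+1) d, \qquad j = 0, \ldots, m.
\]
On the $j$th slice, $P(x)^{\alpha} = P(x)^{-\beta} P(x) \leq e^{\beta (j+1) d} P(x)$. This slice therefore contributes at most $e^{\beta d} w(jd)$. Add the contributions; the factor $2$ absorbs the extra $w(0)$.
\end{IEEEproof}

Compression plays no part in the proof of (\ref{eqn:goal}), but the same argument covers it. A {\em length function} $L$ assigns positive integers to messages subject to Kraft's inequality $\sum_x 2^{-L(x)} \leq 1$. Campbell's cost, scaled like $g$, is
\[
  c := \inf_L \left( \mathbb{E}\big[ 2^{\rho L(X)} \big] \right)^{\alpha}.
\]

\begin{proposition}
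\label{prop:compression}
For every $u \in \mathbb{R}$, we have $w(u)/2 \leq c \leq 2^{\beta} S$.
\end{proposition}

\begin{IEEEproof}
By Kraft's inequality, for each $k \geq 0$ at most $k$ messages have $2^{L(x)} \leq k$. Step (a) thus applies with $2^L$ in place of $G^*$ and gives the lower bound.

For the upper bound we follow Campbell \cite{Campbell}. On the support of $P$, define the positive integer $L(x)$ by
\[
  S P(x)^{-\alpha} < 2^{L(x)} \leq 2 S P(x)^{-\alpha}.
\]
The Kraft sum over the support is strictly below $1$, so $L$ becomes a length function once the remaining messages are given large enough lengths. The computation in step (b) yields $\mathbb{E}[2^{\rho L(X)}] \leq 2^{\rho} S^{1+\rho}$.
\end{IEEEproof}

\subsection{Strings of length $n$}

Let $g_n$, $S_n$, and $c_n$ be the above quantities for the pmf $P_n$. Let $\nu_n$ be the law of $-n^{-1} \ln P_n(X^n)$, and set
\[
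  w_n(t) := e^{n \beta t} \, \nu_n([t, \infty)), \qquad T := (1+\rho) \ln |\mathbb{X}|.
\]
With $N = |\mathbb{X}|^n$, $u = nt$, and $d = n\delta$, the chain (\ref{eqn:chain}) reads
\begin{equation}
  \label{eqn:chain-n}
  \frac{w_n(t)}{2} \leq g_n \leq S_n \leq 2 e^{n \beta \delta} \sum_{j=0}^{\lfloor T/\delta \rfloor} w_n(j\delta), \qquad t \in \mathbb{R}, ~ \delta > 0.
\end{equation}
For fixed $\delta$, neither the points $j\delta$ nor their number depends on $n$.

A first consequence holds for every source. It contains the two equivalences \cite[Th. 5 and Prop. 6]{HanSun}, and is proved in Section \ref{subsec:equivalence}.

\begin{thm}
\label{thm:equivalence}
For any source and any $\rho > 0$, the four sequences
\[
  \frac{1}{n} \ln \mathbb{E}\left[ G_n^*(X^n)^{\rho} \right], \quad
  \inf_{L_n} \frac{1}{n} \ln \mathbb{E}\big[ 2^{\rho L_n(X^n)} \big], \quad
  \frac{\rho}{n} H_{\alpha}(P_n), \quad
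  \frac{1+\rho}{n} \ln \sup_{t \in \mathbb{R}} w_n(t)
\]
differ from one another by $O((\ln n)/n)$. Here $L_n$ ranges over length functions on $\mathbb{X}^n$. In particular, if one sequence converges, then all four converge to the same limit.
\end{thm}

\section{Large Deviation Results}
\label{sec:LD}

We use the convention $\ln 0 = -\infty$. The Legendre-Fenchel dual of a function $I : \mathbb{R} \rightarrow [0, \infty]$ is
\[
  I^*(b) := \sup_{t \in \mathbb{R}} \, \{ b t - I(t) \}.
\]

\begin{definition}[Large deviation property]
Let $I : \mathbb{R} \rightarrow [0, \infty]$ be lower semicontinuous with compact level sets. The sequence $(\nu_n : n \in \mathbb{N})$ has the {\em LDP with rate function $I$} if
\begin{align}
  \label{eqn:open}
  \liminf_{n \rightarrow \infty} n^{-1} \ln \nu_n(U) & \geq - \inf_{s \in U} I(s), \\
  \label{eqn:closed}
  \limsup_{n \rightarrow \infty} n^{-1} \ln \nu_n(K) & \leq - \inf_{s \in K} I(s)
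\end{align}
whenever $U \subset \mathbb{R}$ is open and $K \subset \mathbb{R}$ is closed.
\end{definition}

We can now state the main theorem. Its proof is in Section \ref{subsec:main}.

\begin{thm}[Hanawal \& Sundaresan]
\label{thm:main}
Suppose that the laws $(\nu_n : n \in \mathbb{N})$ of the information spectrum have the LDP with rate function $I$. Then, for every $\rho > 0$, the R\'{e}nyi entropy rate of order $\alpha$ and the guessing exponent both exist, and
\[
  \lim_{n \rightarrow \infty} n^{-1} H_{\alpha}(P_n) = \beta^{-1} I^*(\beta), \qquad
  E(\rho) = (1+\rho) I^*(\beta).
\]
\end{thm}

The proof invokes (\ref{eqn:open}) only for $U = (t, \infty)$ and (\ref{eqn:closed}) only for $K = [t, \infty)$, and it uses no regularity of $I$. The conclusion therefore holds for any $I : \mathbb{R} \rightarrow [0, \infty]$ that satisfies these half-line bounds for all real $t$. Example \ref{example:noLDP} shows that this hypothesis is strictly weaker than the LDP.

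\section{Examples}
\label{sec:examples}

Applications of Theorem \ref{thm:main} to Markov, unifilar, mixed, and certain stationary sources can be found in \cite[Sec. IV]{HanSun}. We recall the simplest application, and then give a source outside the reach of the LDP.

\begin{example}[An iid source]
Let $P_n$ be the $n$-fold product of $P_1$. The spectrum is the average of $n$ independent copies of $Y = -\ln P_1(X_1)$, which takes finitely many values. Cram\'{e}r's theorem \cite[Ch. 2]{DemZei} says that such averages have the LDP with rate function the dual of $\Lambda(b) = \ln \mathbb{E}[e^{bY}]$. As $\Lambda$ is finite and convex, it is its own double dual. Hence
\[
  E(\rho) = (1+\rho) \Lambda(\beta) = \rho H_{\alpha}(P_1),
\]
which is Arikan's formula \cite{Arikan}.
\end{example}

\begin{example}[A source without the LDP]
\label{example:noLDP}
Let $\mathbb{X} = \{0,1\}$ and $h = \ln 2$. For even $n$, let $P_n$ be uniform. For odd $n$, give one string probability $2^{-n/2}$ and divide the rest equally among the other strings. Then $\nu_n((t,\infty)) \rightarrow 1$ for $t < h$, while for $t > h$ we have $\nu_n([t,\infty)) = 0$ for all large $n$. The half-line bounds thus hold with $I(h) = 0$ and $I = \infty$ elsewhere, and $E(\rho) = \rho \ln 2$.

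The LDP fails for every rate function $J$. Indeed, (\ref{eqn:closed}) with $K = \{h/2\}$ and odd $n$ would force $J(h/2) \leq h/2$, whereas (\ref{eqn:open}) with $U = (0,h)$ and even $n$ would force $J(h/2) = \infty$.
\end{example}

\section{Proofs}
\label{sec:proofs}

Both theorems follow from (\ref{eqn:chain-n}), the first with $\delta = 1/n$ and the second with $\delta$ fixed. Neither proof uses the other.

\subsection{Proof of Theorem \ref{thm:equivalence}}
\label{subsec:equivalence}

Put $W_n = \sup_t w_n(t)$. Inequality (\ref{eqn:chain-n}) with $\delta = 1/n$ and Proposition \ref{prop:compression} give
\[
  W_n/2 \leq g_n \leq S_n \leq 2 e^{\beta} (1 + nT) W_n, \qquad W_n/2 \leq c_n \leq 2^{\beta} S_n.
\]
The logarithms of $g_n$, $c_n$, $S_n$, and $W_n$ therefore differ by $O(\ln n)$. Multiplied by $(1+\rho)/n$, they are the four sequences in the theorem. \hfill $\blacksquare$

\subsection{Proof of Theorem \ref{thm:main}}
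\label{subsec:main}

Let $t < s$. The first inequality in (\ref{eqn:chain-n}), together with (\ref{eqn:open}) for $U = (t, \infty)$, gives
\[
  \liminf_{n \rightarrow \infty} n^{-1} \ln g_n \geq \beta t - I(s).
\]
Let $t \uparrow s$ and take the supremum over $s$ to get $\liminf_n n^{-1} \ln g_n \geq I^*(\beta)$.

Next, for each fixed $t$, (\ref{eqn:closed}) for $K = [t, \infty)$ gives
\[
  \limsup_{n \rightarrow \infty} n^{-1} \ln w_n(t) \leq \sup_{s \geq t} \, \{ \beta t - I(s) \} \leq I^*(\beta).
\]
For fixed $\delta > 0$, the sum in (\ref{eqn:chain-n}) consists of a fixed number of such terms. Hence
\[
  \limsup_{n \rightarrow \infty} n^{-1} \ln S_n \leq I^*(\beta) + \beta\delta.
\]

Since $\delta$ is arbitrary and $1 \leq g_n \leq S_n \leq |\mathbb{X}|^n$, both $n^{-1} \ln g_n$ and $n^{-1} \ln S_n$ converge to $I^*(\beta)$, which is finite. As $\ln \mathbb{E}[G_n^*(X^n)^{\rho}] = (1+\rho) \ln g_n$ and $H_{\alpha}(P_n) = \beta^{-1} \ln S_n$, the theorem follows. \hfill $\blacksquare$

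\section{Conclusion}
\label{sec:conclusion}

We bounded the guessing moment and the R\'{e}nyi sum on both sides by weighted tails of the information spectrum. The theorem of Hanawal \& Sundaresan then followed by applying the large deviation bounds to half-lines, and their equivalence results followed by taking thinner slices. The simplification has a cost at finite length. Our chain places $S_n / g_n$ between $1$ and $O(n)$, whereas Arikan's inequality (\ref{eqn:Arikan}) gives $O(n^{\beta})$. This difference has no effect on the exponents.

\end{document}
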